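\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{A short proof that certain graphs have\\ at most one generalized cospectral mate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the walk matrix of a graph $G$ on $n$ vertices. Wang, Wang and Yu
[Electron. J. Combin. 30 (2023), \#P1.38] proved that $G$ has at most one
generalized cospectral mate if $2^{-\lfloor n/2\rfloor}\det W=p^2b$, where $p$ is a
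prime and $pb$ is odd and square-free, and $W$ has rank $n-1$ modulo $p$. We give a
short proof from first principles, in which one index computation replaces all
estimates on the levels of rational orthogonal matrices. The proof does not use the
rank hypothesis. It shows more generally that $G$ has at most $2^k-1$ mates whenever
$2^{-\lfloor n/2\rfloor}|\det W|$ is an odd square-free number times a product of $k$
distinct primes.
\end{abstract}

\section{Introduction}

Throughout, a graph is finite and simple, and $A(G)$ is the adjacency matrix of $G$.
Graphs $G$ and $H$ are \emph{generalized cospectral} when $A(G)$ and $A(H)$ have equal
characteristic polynomials and the same holds for the complements of $G$ and $H$. If
moreover $H\not\cong G$, then $H$ is a \emph{generalized cospectral mate} of $G$.
Mates are counted up to isomorphism, and a graph without any is called \emph{DGS}
(determined by its generalized spectrum).

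If $G$ has $n$ vertices, $A=A(G)$, and $e$ is the all-one vector, then
$W=W(G)=[e,Ae,\ldots,A^{n-1}e]$ is the \emph{walk matrix} of $G$. Wang found that its
determinant alone can rule out mates.

\begin{theorem}[\cite{wang2013,wang2017}]\label{thm:wang}
A graph on $n$ vertices is DGS provided that $2^{-\lfloor n/2\rfloor}\det W$ is an odd
square-free integer.
\end{theorem}

Wang, Wang and Yu studied what happens when one odd prime is repeated.

\begin{definition}[\cite{wwy}]
The family $\mathcal{F}_n$ consists of the $n$-vertex graphs whose walk matrix has
Smith normal form
\[
\diag[\underbrace{1,\ldots,1}_{\lceil n/2\rceil},
\underbrace{2,\ldots,2,2p^2b}_{\lfloor n/2\rfloor}]
\]
for some odd prime $p$ and some odd square-free integer $b$ not divisible by $p$.
\end{definition}

\begin{theorem}[\cite{wwy}]\label{thm:wwy}
No graph in $\mathcal{F}_n$ has more than one generalized cospectral mate.
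\end{theorem}

The proof in \cite{wwy} has two stages. The first shows that the rational orthogonal
matrix belonging to a mate has \emph{level} (least common denominator) $p$. It rests on
three earlier theorems, which exclude from the level the prime factors of $b$
\cite{wang2013}, the prime $2$ \cite{wang2017}, and $p^2$ \cite{qiu}. The second stage
puts the matrices of level $p$ into block form and compares their columns. Raza, Ahmad,
Shabbir and Abbas \cite{raza} extended the second stage to other levels by congruences
modulo prime powers, and took the first stage from \cite{qiu}. Newer tools for bounding
levels include the invariant polynomial of Wang, Wang and Zhu \cite{wwz}, its
factorization by Wang, Tang and Wang \cite{wtw}, and Xiang's local analysis of the
lattices between $W\Z^n$ and its dual \cite{xiang}.

The purpose of this note is to prove Theorem~\ref{thm:wwy} without any of these
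results, and without levels, Smith normal forms or congruences modulo higher prime
powers. The same argument gives a stronger statement.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices with $|\det W|=2^{\lfloor n/2\rfloor}rs$, where $r$
is odd and square-free and $s$ is a product of $k\ge0$ distinct primes. Then $G$ has at
most $2^k-1$ generalized cospectral mates.
\end{theorem}

The integers $r$ and $s$ need not be coprime. Theorem~\ref{thm:wang} is the case $s=1$,
and Theorem~\ref{thm:wwy} follows by taking $r=pb$ and $s=p$. Unlike \cite{wwy,raza},
we assume nothing about the rank of $W$ modulo any prime.

Section~\ref{sec:proof} contains the whole proof. We read the columns of all the
relevant orthogonal matrices modulo $\Z^n$. In Section~\ref{sec:stack} we show that
together they generate a group of order dividing $s$. In Section~\ref{sec:unique} we
show that nonisomorphic graphs give different subgroups of this group. The lemmas have
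precedents, which are credited where they appear. Our contribution is the index
computation in Proposition~\ref{prop:index} and the short proofs of
Lemma~\ref{lem:rank}(i) and Lemma~\ref{lem:unique}. Section~\ref{sec:cor} derives the
bound of \cite{raza} as a further consequence.

\section{Counting generalized cospectral mates}\label{sec:proof}

\subsection{Preliminaries}

Fix a graph $G$ on $\{1,\ldots,n\}$ with $\det W\ne0$, and put $A=A(G)$ and
$\phi(x)=\det(xI-A)$. Let $\cC$ be the set of all graphs on $\{1,\ldots,n\}$ that are
generalized cospectral with $G$, including $G$ itself. An orthogonal matrix is
\emph{regular} if it fixes $e$. We recall the standard starting point, with its proof.

\begin{lemma}[\cite{jn,wx}]\label{lem:Q}
Let $H\in\cC$ and $B=A(H)$. Then $e^\T B^je=e^\T A^je$ for all $j\ge0$. Moreover,
$W(H)$ is invertible, and $Q_H=W\,W(H)^{-1}$ is a regular rational orthogonal matrix
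with
\[
Q_H^\T AQ_H=B\qquad\text{and}\qquad W^\T Q_H=W(H)^\T.
\]
\end{lemma}

\begin{proof}
The complement $\bar H$ has adjacency matrix $ee^\T-I-B$, so for large $x$,
\[
\frac{\det\bigl((x+1)I+A(\bar H)\bigr)}{\det(xI-B)}
=1+e^\T(xI-B)^{-1}e=1+\sum_{j\ge0}\frac{e^\T B^je}{x^{j+1}}.
\]
The left side is the same for $H$ as for $G$, which proves the first claim. Comparing
entries, we get $W(H)^\T W(H)=W^\T W$ and $W(H)^\T BW(H)=W^\T AW$. Hence $W(H)$ is
invertible, $Q_H^\T Q_H=I$ and $Q_H^\T AQ_H=B$. Finally, $Q_HW(H)=W$ gives
$W^\T Q_H=W(H)^\T$ and, in its first column, $Q_He=e$.
\end{proof}

\begin{definition}
The \emph{column group} $\Gamma(Q)$ of a rational $n\times n$ matrix $Q$ is the image
of $Q\Z^n$ in $\Q^n/\Z^n$. We write $\Gamma=\sum_{H\in\cC}\Gamma(Q_H)$.
\end{definition}

\subsection{The stacked walk matrix and the order of $\Gamma$}\label{sec:stack}

Let $S$ be the matrix with $n$ columns formed by placing all the matrices $W(H)$,
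$H\in\cC$, on top of one another. We write $\rank_pS$ for its rank over $\F_p$, which
is also its rank over the algebraic closure $\overline{\F}_p$.

\begin{lemma}\label{lem:rank}
\textup{(i)} $\rank_pS\le n-1$ for every prime $p$ dividing $\det W$.

\textup{(ii)} $\rank_2S\le\lceil n/2\rceil$.
\end{lemma}

\begin{proof}
We work over $\overline{\F}_p$, with $p=2$ in (ii), and let $B$ range over the
adjacency matrices of the graphs in $\cC$. Suppose that one monic polynomial $f$
satisfies $f(B)e=0$ for all $B$. Dividing $x^j$ by $f$ then expresses $B^je$ as a
combination of the vectors $B^ie$ with $i<\deg f$, with coefficients independent of
$B$. Thus $\rank_pS\le\deg f$, and it suffices to find such an $f$ of the stated
degree.

(i) As $W$ is singular, the monic polynomial $m$ of least degree with $m(A)e=0$ has
degree less than $n$, and $m\mid\phi$ by the Cayley--Hamilton theorem. Choose a root
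$\lambda$ of $\phi/m$ and put $f(x)=\phi(x)/(x-\lambda)$. Then $\deg f=n-1$ and
$f(A)e=0$.

Let $F(t,x)$ be the polynomial $(\phi(t)-\phi(x))/(t-x)$. Since $\phi(B)=0$, we have
$(tI-B)F(t,B)=\phi(t)I$, that is, $F(t,B)=\adj(tI-B)$. Setting $t=\lambda$ gives
$f(B)=\adj(\lambda I-B)$. The adjugate of a singular symmetric matrix is symmetric of
rank at most one, so $f(B)=vv^\T$ for some vector $v$ over $\overline{\F}_p$. By
Lemma~\ref{lem:Q},
\[
(v^\T e)^2=e^\T f(B)e=e^\T f(A)e=0,
\]
and therefore $f(B)e=v(v^\T e)=0$.

(ii) Modulo $2$, the matrix $A$ agrees with an integral skew-symmetric matrix, whose
principal minors of odd order vanish. So only the powers $x^n,x^{n-2},\ldots$ occur in
$\phi$ modulo $2$. Hence $\phi$ (for even $n$) or $x\phi$ (for odd $n$) equals
$f(x^2)=f(x)^2$ for a monic $f\in\F_2[x]$ of degree $\lceil n/2\rceil$. The matrix
$M=f(B)$ is symmetric, has entries in $\F_2$, and satisfies $M^2=0$. Thus, for every
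$i$,
\[
(Me)_i=\sum_jM_{ij}=\sum_jM_{ij}^2=(M^2)_{ii}=0.\qedhere
\]
\end{proof}

\begin{remark}
The idea of seeking a common annihilating polynomial is due to Qiu, Wang, Wang and Zhang
\cite{qiu}. The argument for (ii) is Wang's \cite{wang2017}, as presented in
\cite{qiu}. A polynomial that serves for (i) is also provided by \cite{wtw}, building
on \cite{wwz}. There it comes from a factorization involving the null space of $W^\T$
and its radical, which the rank-one argument avoids.
\end{remark}

\begin{proposition}\label{prop:index}
If $r$ is an odd square-free divisor of $\det W$, then
$2^{\lfloor n/2\rfloor}r\,|\Gamma|$ divides $\det W$.
\end{proposition}

\begin{proof}
Let $L=\sum_{H\in\cC}Q_H\Z^n$. Since $Q_G=I$, we have $\Z^n\subseteq L$ and
$\Gamma=L/\Z^n$. By Lemma~\ref{lem:Q},
\[
R:=W^\T L=\sum_{H\in\cC}W(H)^\T\Z^n
\]
is the subgroup of $\Z^n$ generated by the rows of $S$. Multiplication by $W^\T$
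identifies $\Gamma$ with $R/W^\T\Z^n$, so
\[
|\det W|=[\Z^n:W^\T\Z^n]=[\Z^n:R]\cdot|\Gamma|.
\]
For each prime $p$, the index $[\Z^n:R]$ is a multiple of
$[\Z^n:R+p\Z^n]=p^{\,n-\rank_pS}$. By Lemma~\ref{lem:rank}, it is therefore divisible
by $2^{\lfloor n/2\rfloor}$ and by each prime factor of $r$.
\end{proof}

\subsection{Uniqueness for a cyclic column group}\label{sec:unique}

\begin{lemma}\label{lem:unique}
Let $Q_1$ and $Q_2$ be regular rational orthogonal matrices with the same column group.
If this group is cyclic, then $P=Q_1^\T Q_2$ is a permutation matrix.
\end{lemma}

\begin{proof}
Let $\gamma$ generate the group, and let $X_i=\{u\in\Z^n\colon Q_iu+\Z^n=\gamma\}$ for
$i=1,2$. The set $X_i$ generates $\Z^n$. Indeed, the differences of its elements form
the kernel of the surjection $\Z^n\to\Gamma(Q_i)$, and each of its elements maps to a
generator of $\Gamma(Q_i)$.

Take $u\in X_1$ and $v\in X_2$. The vector $z=Q_1u-Q_2v$ is integral, and
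$e^\T z=e^\T u-e^\T v$ by regularity. Since $y^\T y\equiv e^\T y\pmod2$ for every
integral vector $y$,
\[
2u^\T Pv=u^\T u+v^\T v-z^\T z\equiv e^\T u+e^\T v-e^\T z=2e^\T v\equiv0\pmod 2.
\]
Thus $u^\T Pv\in\Z$. By bilinearity this holds for all $u,v\in\Z^n$, so $P$ is
integral. An integral orthogonal matrix is a signed permutation matrix, and $Pe=e$
makes all the signs positive.
\end{proof}

\begin{remark}
Lemma~\ref{lem:unique} restates, in terms of groups, a uniqueness result proved for odd
prime level in \cite{wwy} and for general level in \cite{raza}. The expansion of a
squared length comes from \cite{wwy}, and the parity congruence is used in \cite{raza}.
Applying them to the generating sets $X_i$ instead of individual columns removes the
block decomposition of the first paper and the prime-by-prime analysis of the second.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
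By Proposition~\ref{prop:index}, the order of the abelian group $\Gamma$ divides the
square-free number $s$. Hence $\Gamma$ is cyclic and has at most $2^k$ subgroups, all
of them cyclic. Suppose that $H,K\in\cC$ give the same subgroup
$\Gamma(Q_H)=\Gamma(Q_K)$. By Lemma~\ref{lem:unique}, $Q_K=Q_HP$ for a permutation
matrix $P$, so $A(K)=P^\T A(H)P$ and $K\cong H$. Thus $\cC$ contains at most $2^k$
isomorphism classes, one of which is that of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wwy}]
A graph in $\mathcal{F}_n$ has $|\det W|=2^{\lfloor n/2\rfloor}\cdot pb\cdot p$ with
$pb$ odd and square-free. Apply Theorem~\ref{thm:main} with $r=pb$, $s=p$ and $k=1$.
\end{proof}

\begin{remark}
Known examples attain the bound of Theorem~\ref{thm:main} for $k=1$ and $k=2$. A graph
in $\mathcal{F}_{16}$ with a mate is given in \cite{wwy}, and a $10$-vertex graph with
$|\det W|=2^5\cdot3^2\cdot5^2\cdot43$ and three mates is given in \cite{raza}.
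\end{remark}

\section{A corollary and a question}\label{sec:cor}

The count above applies whenever $\Gamma$ is cyclic. This also yields the extension of
Theorem~\ref{thm:wwy} found by Raza, Ahmad, Shabbir and Abbas.

\begin{corollary}[\cite{raza}]
Suppose that $W$ is nonsingular, with invariant factors $d_1\mid\cdots\mid d_n$
satisfying $d_{\lceil n/2\rceil}=1$ and $d_{n-1}=2$. If $d_n=\prod_jp_j^{k_j}$ is the
prime factorization of $d_n$, then $G$ has at most $\bigl(\prod_jk_j\bigr)-1$
generalized cospectral mates.
\end{corollary}

\begin{proof}
Let $D=\Z^n/W^\T\Z^n\cong\bigoplus_i\Z/d_i\Z$. By hypothesis, $2D$ is cyclic and
$[D:2D]\le2^{\lfloor n/2\rfloor}$. With $R$ as in the proof of
Proposition~\ref{prop:index}, the subgroup $U=R/W^\T\Z^n$ of $D$ is isomorphic to
$\Gamma$, and Lemma~\ref{lem:rank}(ii) gives
\[
[D:U+2D]=[\Z^n:R+2\Z^n]\ge2^{\lfloor n/2\rfloor}.
\]
Hence $U\subseteq2D$, and $\Gamma$ is cyclic. Let $r$ be the product of the odd primes
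among the $p_j$. Since $\det W$ divides $2^{\lfloor n/2\rfloor-1}d_n$,
Proposition~\ref{prop:index} shows that $|\Gamma|$ divides
$d_n/(2r)=\prod_jp_j^{k_j-1}$. So $\Gamma$ has at most $\prod_jk_j$ subgroups, and we
conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

Proposition~\ref{prop:index} holds for every graph with $\det W\neq0$, whereas the
proof of Lemma~\ref{lem:unique} needs a single generator. We leave open whether two
nonisomorphic mates $H$ and $K$ of such a graph can have the same, necessarily
noncyclic, column group $\Gamma(Q_H)=\Gamma(Q_K)$.

\begin{thebibliography}{99}

\bibitem{jn} C.~R.~Johnson and M.~Newman, \emph{A note on cospectral graphs},
J. Combin. Theory, Ser. B \textbf{28} (1980) 96--103.

\bibitem{qiu} L.~Qiu, W.~Wang, W.~Wang and H.~Zhang, \emph{Smith normal form and the
generalized spectral characterization of graphs}, Discrete Math. \textbf{346} (2023)
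113177; arXiv:2108.00592.

\bibitem{raza} M.~Raza, O.~U.~Ahmad, M.~Shabbir and W.~Abbas, \emph{On the number of
generalized cospectral mates of graphs}, arXiv:2601.07373 (2026).

\bibitem{wang2013} W.~Wang, \emph{Generalized spectral characterization of graphs
revisited}, Electron. J. Combin. \textbf{20}(4) (2013), \#P4.

\bibitem{wang2017} W.~Wang, \emph{A simple arithmetic criterion for graphs being
determined by their generalized spectra}, J. Combin. Theory, Ser. B \textbf{122} (2017)
438--451.

\bibitem{wtw} W.~Wang, Q.~Tang and W.~Wang, \emph{Factorization of invariant
polynomials and generalized spectral characterizations of graphs}, arXiv:2605.02711
(2026).

\bibitem{wwy} W.~Wang, W.~Wang and T.~Yu, \emph{Graphs with at most one generalized
cospectral mate}, Electron. J. Combin. \textbf{30}(1) (2023), \#P1.38;
arXiv:2108.01888.

\bibitem{wwz} W.~Wang, W.~Wang and F.~Zhu, \emph{An improved condition for a graph to
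be determined by its generalized spectrum}, European J. Combin. \textbf{108} (2023)
103638; arXiv:2110.09404.

\bibitem{wx} W.~Wang and C.-X.~Xu, \emph{A sufficient condition for a family of graphs
being determined by their generalized spectra}, European J. Combin. \textbf{27} (2006)
826--840.

\bibitem{xiang} Z.~Xiang, \emph{Almost all graphs are determined by their generalized
spectrum}, arXiv:2610.11047 (2026).

\end{thebibliography}
\end{document}
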